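\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Gaussian Support Vector Machines Are Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Localized support vector machines (SVMs) replace one large optimization problem by many small ones on spatially defined cells. Their statistical theory compares them with the global SVM through upper bounds on the two risks. We compare the decision functions themselves. For the Gaussian kernel of width $\gamma$ and the regularization parameter $\lambda$, we show that arbitrary changes of the data at distance at least $R$ from a point move the decision function at this point by at most $70\lambda^{-1}\exp(-\frac19(R/\gamma)^{2/3})$. This holds for every dataset, in every dimension, and for all standard convex losses, and a version holds for Mat\'ern and other radial kernels. The resulting range $\gamma\log^{3/2}(1/\lambda)$ is optimal up to a universal constant: one label at such a distance can reverse a prediction of the hinge loss SVM. Consequently, a localized SVM whose cells overlap by a constant multiple of this range computes the global SVM to any accuracy polynomial in $\lambda$, whatever the distribution. Conversely, the global SVM satisfies an oracle inequality on every bounded subset of the input space. We deduce that, under suitable margin conditions, the ordinary SVM attains the fastest of the classification rates that Blaschzyk and Steinwart obtained by localization. The proofs rest on a dimension-free approximate maximum principle for Gaussian kernel expansions.
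\end{abstract}

\section{Introduction}

Training a kernel SVM on millions of samples is expensive, and one of the oldest remedies is to learn locally \citep{BoVa92}. One divides the input space into cells, trains a separate SVM on each cell, and predicts with the SVM of the cell that contains the test point. In experiments such methods often come close to the accuracy of the global SVM at a small fraction of its cost, see \citet{HsSiDh14}, \citet{MeSt16}, and \citet{ThBlMeSt17}.

Localized SVMs have a well developed theory. Consistency is proved in \citep{Ha13,DuCh18,Ko23}, least squares rates in \citep{MeSt16,Mu19,HaSt22}, and classification rates in \citep{ThBlMeSt17,HaSt22}. Under margin conditions, \citet{BlSt19} obtained rates for localized SVMs that are faster than the rates known for global SVMs. These works analyze the localized SVM as an estimator in its own right and then compare two upper bounds. Two basic questions therefore remain. On a given dataset, how far is the localized SVM from the global SVM that it replaces? And are the faster rates due to the algorithm or to its analysis?

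Both questions lead to a third: how far does the influence of a training sample reach? The Gaussian kernel is negligible beyond a few widths, but this does not settle the matter. The coefficients of an SVM solve a problem that couples all samples, so a perturbation can be passed from one sample to the next. General results on the decay of such perturbations give decay lengths that grow like a power of a condition number \citep{DeMoSm84,ReTa19,ShAnZa22}, which here means a power of $1/\lambda$. Statistical theory calls for polynomially small $\lambda$, and the hinge loss is not even differentiable. The obstacle is real, since there are compactly supported kernels for which the influence does reach over a distance polynomial in $1/\lambda$, see Remark~\ref{rem:triangle}.

In this paper we determine the range of influence for Gaussian kernels. It is $\gamma\log^{3/2}(1/\lambda)$, up to universal constants. The upper bound is deterministic, makes no assumption on the positions or labels of the samples, and does not depend on the dimension. It answers the first question: with equal parameters, the localized and the global SVM are essentially the same function, except in a layer of this thickness along the cell boundaries, and an overlap of the cells removes the exception. It also lets us analyze the global SVM region by region. This answers the second question in an important range of the margin parameters, where the global SVM turns out to attain the best rate of \citet{BlSt19}. Our main tool is an approximate maximum principle for Gaussian kernel expansions, which we derive from a weighted energy inequality with an exponentially small remainder.

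Section~\ref{sec:pre} fixes notation and assumptions. Section~\ref{sec:loc} contains the locality theorem, the matching lower bound, and the consequences for localized SVMs. Section~\ref{sec:rates} treats learning rates for global SVMs, and Section~\ref{sec:comp} compares our results with earlier ones. The proofs are in Section~\ref{sec:proofs}, with the maximum principle in Section~\ref{sec:max}. Facts on margin conditions and technical lemmata are collected in two appendices.

\section{Preliminaries}\label{sec:pre}

Fix $n\ge1$ and $Y\subset[-1,1]$. A dataset $D$ is a finite sequence of at most $n$ samples $(x_i,y_i)\in\R^d\times Y$, where inputs may repeat. For $A\subset\R^d$, the dataset $D_A$ consists of the samples of $D$ with inputs in $A$. We write $|\cdot|$ for the Euclidean norm, $B_R(x)$ for the open ball, and $A^\rho:=\{x:d(x,A)<\rho\}$. Moreover, $N(T,s)$ is the least number of closed balls of radius $s$ that cover $T$.

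Let $k$ be a kernel on $\R^d$ with reproducing kernel Hilbert space (RKHS) $H$, and let $\Phi(x):=k(\cdot,x)$. For a loss $L:Y\times\R\to[0,\infty)$ and $\lambda>0$, the SVM is
\begin{equation}\label{eq:svm}
f_{D,\lambda}:=\argmin_{f\in H}\ \lambda\|f\|_H^2+\frac1n\sum_{(x_i,y_i)\in D}L(y_i,f(x_i)).
\end{equation}
As in \citep{BlSt19}, there is no offset, and the factor $1/n$ is kept when $D$ has fewer than $n$ samples. For the Gaussian kernel
\[
k_\gamma(x,x'):=\exp(-|x-x'|^2/\gamma^2)
\]
we write $H_\gamma$ and $f_{D,\lambda,\gamma}$. Given a measurable partition $(A_j)_{j=1,\dots,m}$ of the input space and parameters $(\lambda_j,\gamma_j)$, the \emph{localized SVM} equals $f_{D_{A_j},\lambda_j,\gamma_j}$ on $A_j$. The \emph{localized SVM with overlaps} $\rho_j>0$ is defined in the same way, except that the $j$-th SVM is trained on the samples in $A_j^{\rho_j}$. We use the following assumptions.
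\begin{itemize}
\item[\textbf{(H)}] We have $k=\int k_t\,dQ(t)$ for a probability measure $Q$ on $(0,\infty)$.
\item[\textbf{(L)}] For all $y\in Y$, the function $L(y,\cdot)$ is convex, $L(y,0)\le1$, and $|g|\le1+L(y,t)$ for all $t\in\R$ and all subgradients $g\in\partial L(y,t)$.
\end{itemize}
The Gaussian kernel corresponds to $Q=\delta_\gamma$. By \citet{Sc38}, \textbf{(H)} covers every continuous radial kernel with $k(x,x)=1$ that vanishes at infinity and is positive definite in all dimensions. Assumption \textbf{(L)} holds for the hinge, squared hinge, logistic, least squares, pinball, and $\epsilon$-insensitive losses.

For the statistical results we take $Y=\{-1,1\}$ and the hinge loss $L(y,t)=\max\{0,1-yt\}$, and $D$ consists of $n$ independent samples from a distribution $P$. Let $X$ be the support of the marginal $P_X$, let $\eta(x)=P(y=1|x)$ be a fixed version of the posterior probability, and put $f^*:=\sign(2\eta-1)$, where $\sign0:=1$. We write $\widehat f:=\max\{-1,\min\{f,1\}\}$ for the clipped function. For measurable $f:X\to[-1,1]$ and $T\subset\R^d$, the excess risk on $T$ is
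\[
\Ex_T(f):=\int_{T\times Y}L(y,f(x))-L(y,f^*(x))\,dP(x,y)=\int_T|f-f^*|\,|2\eta-1|\,dP_X .
\]
It is monotone and additive in $T$, and $\Ex_X(f)$ bounds the excess classification risk of $\sign f$, see \citet[Theorem~2.31]{StCh08}. We say that $T$ satisfies a \emph{variance bound} with $V>0$ and $\theta\in[0,1]$ if, for all such $f$,
\begin{equation}\label{eq:var}
\int_T|f-f^*|^2\,dP_X\le V\,\Ex_T(f)^\theta .
\end{equation}

Next we recall the margin conditions of \citet{BlSt19}. Let $X_1$, $X_{-1}$, and $X_0$ be the subsets of $X$ on which $\eta>1/2$, $\eta<1/2$, and $\eta=1/2$. The distance to the decision boundary is $\Delta(x):=d(x,X_{\mp1})$ for $x\in X_{\pm1}$ and $\Delta(x):=0$ for $x\in X_0$. We say that $P$ has noise exponent (NE) $q$, margin-noise exponent (MNE) $\beta$, and lower control (LC) $\zeta$ if, respectively,
\[
P_X(|2\eta-1|<t)\le(c_{\rm NE}t)^q,\qquad
\int_{\{\Delta<t\}}|2\eta-1|\,dP_X\le(c_{\rm MNE}t)^\beta,\qquad
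\Delta^\zeta\le c_{\rm LC}|2\eta-1| .
\]
The first two inequalities are required for all $t>0$ and the third almost surely. Every $P$ has NE $q=0$. Finally, we need a condition on the size of the decision boundary.
\begin{itemize}
\item[\textbf{(G)}] The set $X$ lies in the closed unit ball, $X_1$ and $X_{-1}$ are nonempty, and $X_0=\partial_XX_1=\partial_XX_{-1}$, where $\partial_X$ denotes the relative boundary. Moreover, $N(\{\Delta\le s\},s)\le c_G\,s^{1-d}$ for all $s\in(0,1]$.
\end{itemize}
\citet{BlSt19} assume that $X_0$ is a Lipschitz image of a bounded subset of $\R^{d-1}$ and use this to count the cells near the boundary. We assume the counting bound directly. For convex $X$ it follows from their condition, since every segment from $X_1$ to $X_{-1}$ then meets $X_0$. Under \textbf{(G)} we have $\Delta=\max\{d(\cdot,X_1),d(\cdot,X_{-1})\}$ on $X$, so $\Delta$ is $1$-Lipschitz and at most $2$.

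\section{Locality and Classification Rates}

\subsection{Locality of SVMs}\label{sec:loc}

Our main result bounds the joint influence of all samples outside a ball on the prediction at its center.

\begin{theorem}[Locality]\label{thm:main}
Let \textbf{(H)} and \textbf{(L)} be satisfied, and let $\lambda>0$, $x\in\R^d$, and $R>0$. Let $D$ and $D'$ be datasets that have the same samples, counted with multiplicity, in $B_R(x)$. Then, for all $\gamma>0$,
\[
|f_{D,\lambda}(x)-f_{D',\lambda}(x)|\le\frac{70}{\lambda}\Bigl(\exp\bigl(-\tfrac19(R/\gamma)^{2/3}\bigr)+Q((\gamma,\infty))^{1/6}\Bigr).
\]
In particular, for the Gaussian kernel and $\lambda,\varepsilon\in(0,1]$ we have $|f_{D,\lambda,\gamma}(x)-f_{D',\lambda,\gamma}(x)|\le\varepsilon$ as soon as
\begin{equation}\label{eq:range}
R\ge\rho(\lambda,\gamma,\varepsilon):=27\,\gamma\,\log^{3/2}\Bigl(\frac{70}{\lambda\varepsilon}\Bigr).
\end{equation}
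\end{theorem}

\begin{remark}
Neither $d$ nor $n$ enters the bound. If $\lambda$ and $\varepsilon$ are negative powers of $n$, then $\rho$ is of order $\gamma\log^{3/2}n$. For other kernels, write $k(x,x')=\varphi(|x-x'|)$ and note that $Q((\gamma,\infty))\le e\,\varphi(\gamma)$. Hence the range of influence is polylogarithmic in $1/(\lambda\varepsilon)$ for every kernel in \textbf{(H)} with exponential decay, such as the Laplace and Mat\'ern kernels. The theorem is informative when the range is smaller than the diameter of the data. For Gaussian kernels this is the regime of polynomially shrinking widths, in which the learning rates cited above are obtained. We have not optimized the constants, and they are too large to prescribe an overlap in practice.
\end{remark}

The kernel $k_\gamma$ falls below $\lambda$ at distance $\gamma\log^{1/2}(1/\lambda)$, so one might expect the exponent $3/2$ in \eqref{eq:range} to be an artifact of the proof. The next theorem shows that it is exact, even for $\varepsilon=1$.

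\begin{theorem}[The range is optimal]\label{thm:lower}
Let $L$ be the hinge loss, $d\ge1$, $\gamma>0$, and $0<\lambda\le e^{-26}$. Then there are a sample size $n$, a point $x\in\R^d$, and datasets $D$ and $D'$ of size $n$ that differ only in the label of one sample $x_i$, such that
\[
|x_i-x|\ge\tfrac1{200}\,\gamma\log^{3/2}(1/\lambda),\qquad
f_{D,\lambda,\gamma}(x)\ge\tfrac34,\qquad f_{D',\lambda,\gamma}(x)\le-1 .
\]
\end{theorem}

Thus no procedure that sees only the samples within this distance of $x$ can reproduce the prediction of the SVM on all datasets.

\begin{remark}\label{rem:triangle}
Fast decay of the kernel does not by itself imply a short range. Take the triangular kernel $\max\{0,1-|x-x'|\}$ on $\R$ and the inputs $x_j=j/2$ for $j=1,\dots,N$, where $N=2m-1$. The kernel matrix $K$ is tridiagonal, and $(K^{-1})_{ij}=2(-1)^{i+j}i(N+1-j)/(N+1)$ for $i\le j$. The absolute row sums of $K^{-1}$ are at most $N^2$. For $\lambda\le1/(6N^3)$, the hinge loss SVM on the datasets of Lemma~\ref{lem:interp} therefore interpolates the majority labels. Changing one label at $x_m$ moves its value at $0$ by $|(K^{-1})_{1m}|=1$. So the range is at least of order $\lambda^{-1/3}$, although the kernel has compact support.
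\end{remark}

Let us explain the effects that lead to Theorem~\ref{thm:main}. The difference of the two SVMs is a kernel expansion $u=\sum_ic_i\Phi(x_i)$. Convexity of the loss gives $c_iu(x_i)\le0$ at every sample that the datasets share. If $k$ were the Green function of a second order elliptic operator, this sign condition would give a maximum principle. For Gaussian kernels we prove an approximate substitute, Theorem~\ref{thm:max}. In the spirit of \citet{CoTh73} and \citet{Ag82}, we insert a weight $W$ into the energy $\|u\|_H^2=\sum_ic_iu(x_i)$. If $W$ is a Gaussian of width $\ell$ centered at $x$, the sign condition bounds the weighted energy from above by a multiple of $e^{-R^2/\ell^2}$. The weighted energy need not be positive. However, an exact wave packet representation shows that it dominates $u(x)^2$ up to an error of order $e^{-\ell/(3\gamma)}$. Balancing the two errors gives $\ell^3\approx\gamma R^2$ and hence the exponent $2/3$. To keep the dimension out of the estimate, we let $W$ depend on one coordinate only, which treats one distant sample at a time. Maurey's sampling argument \citep{Pi81} then reduces arbitrarily many distant samples to a controlled number.

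We now turn to localized SVMs. The following corollary is Theorem~\ref{thm:main} applied to $D$ and the training set of one cell.

\begin{corollary}[Localized and global SVMs coincide]\label{cor:loc}
Let \textbf{(L)} be satisfied, let $\varepsilon,\lambda_j\in(0,1]$ and $\gamma_j>0$, and put $\rho_j:=\rho(\lambda_j,\gamma_j,\varepsilon)$. For every partition, every dataset $D$, and every $j$:
\begin{itemize}
\item[i)] The localized SVM is within $\varepsilon$ of the global SVM $f_{D,\lambda_j,\gamma_j}$ at all $x$ with $B_{\rho_j}(x)\subset A_j$.
\item[ii)] The localized SVM with overlaps $\rho_j$ is within $\varepsilon$ of $f_{D,\lambda_j,\gamma_j}$ on all of $A_j$.
\end{itemize}
\end{corollary}

\begin{remark}
Suppose that all cells use the same parameters. In case ii), the hinge risks of the two methods differ by at most $\varepsilon$ under every distribution, and the predicted labels agree wherever $|f_{D,\lambda,\gamma}|>\varepsilon$. For cubes of side $r\ge2\rho$, each sample is used by at most $2^d$ cells. Without overlap, a uniformly shifted grid of such cubes leaves an exceptional set of expected $P_X$-measure at most $2d\rho/r$. Theorem~\ref{thm:main} also shows that a single prediction of the global SVM can be computed to accuracy $\varepsilon$ from the samples in $B_\rho(x)$ alone.
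\end{remark}

In practice the parameters are selected on each cell by validation. Let $\Theta\subset(0,1]\times(0,\infty)$ be finite, and let $\tilde D$ be a second sample of size $n$. For every cell $A_j$ and every $(\lambda,\gamma)\in\Theta$, train an SVM on $D$ with overlap $\rho(\lambda,\gamma,1/n)$ and clip it. On $A_j$, use the function that has the least hinge loss on $\tilde D_{A_j}$. We denote the result by $f_{\rm TV}$.

\begin{theorem}\label{thm:tv}
Let $P$ have NE $q\in[0,\infty)$, and let $\tau\ge1$. For every $D$, with probability at least $1-e^{-\tau}$ over $\tilde D$,
\[
\Ex_X(f_{\rm TV})\le3\sum_{j=1}^m\min_{(\lambda,\gamma)\in\Theta}\Ex_{A_j}(\widehat f_{D,\lambda,\gamma})+C\Bigl(\frac{m\log|\Theta|+\tau}{n}\Bigr)^{\frac{q+1}{q+2}},
\]
where $C$ depends only on $q$ and $c_{\rm NE}$.
\end{theorem}

The right-hand side contains the actual excess risks of the global SVMs. Up to the factor $3$ and the cost of validation, localization with overlap therefore never hurts, whatever the distribution and the dimension.

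\subsection{Learning Rates for global SVMs}\label{sec:rates}

Locality can also be used in the other direction. The risk of the global SVM on a set is governed by the approximation error, the noise, and the covering number of a small neighborhood of that set.

\begin{theorem}[Local oracle inequality]\label{thm:oracle}
Let $n\ge3$, $\sigma\ge1$, $\lambda\in[n^{-\sigma},1]$, $\gamma>0$, $\tau\ge1$, and $\rho:=\rho(\lambda,\gamma,1/n)$. Let $A,T\subset X$ be measurable, where $T$ is bounded, contains $X\cap A^\rho$, and satisfies \eqref{eq:var}. Fix $f_0\in H_\gamma$ with $\|f_0\|_\infty\le1$, and put
\[
\delta_T:=\frac{N(T,\gamma)\log^{d+1}n+\tau}{n}.
\]
Then, with probability at least $1-e^{-\tau}$,
\[
\Ex_A(\widehat f_{D,\lambda,\gamma})\le2\lambda\|f_0\|_{H_\gamma}^2+3\Ex_T(f_0)+C\bigl((V\delta_T)^{\frac1{2-\theta}}+\delta_T\bigr),
\]
where $C$ depends only on $d$ and $\sigma$.
\end{theorem}

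We can thus treat the regions near to and far from the decision boundary separately. \citet{BlSt18,BlSt19} developed this technique for classifiers that are local by construction. For the global SVM it gives the following rates.

\begin{theorem}\label{thm:rate}
Let $P$ have MNE $\beta\in(0,\infty)$, NE $q\in[0,\infty)$, and LC $\zeta\in[0,\infty)$, and let \textbf{(G)} be satisfied. Define $\xi$ and $\nu$ by
\begin{equation}\label{eq:nu}
\xi:=\max\{\beta,\ (q+1)\zeta,\ q+1\},\qquad
\frac1\nu:=\frac{q+2}{q+1}+\frac d\beta-\frac1\xi .
\end{equation}
Let $\lambda=n^{-\sigma}$ for some $\sigma\ge1$, and let $\frac12n^{-\nu/\beta}\le\gamma\le n^{-\nu/\beta}$. Then there is a constant $C$, independent of $n$, $\gamma$, and $\tau$, such that for all $n\ge3$ and $\tau\ge1$ the global SVM satisfies
\[
\Ex_X(\widehat f_{D,\lambda,\gamma})\le C\,\tau\,n^{-\nu}\log^{d+3}n
\]
with probability at least $1-e^{-\tau}$.
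\end{theorem}

\begin{remark}
The exponents need not be known. We have $\nu/\beta\le1/d$ and $\nu\le(q+1)/(q+2)$. Hence Theorem~\ref{thm:tv} with the single cell $\R^d$ and $\Theta=\{(1/n,2^{-i}):0\le i\le1+\log_2n\}$ shows that ordinary validation achieves the same rate.
\end{remark}

\subsection{Comparison of Results}\label{sec:comp}

\textbf{Localized and divide-and-conquer SVMs.}
The risk bounds of \citet{MeSt16}, \citet{ThBlMeSt17}, \citet{Mu19}, and \citet{HaSt22} rely on assumptions on $P$ and do not bound the distance between the localized and the global decision function. \citet[Theorem~1]{HsSiDh14} compare the two solutions directly. They bound the gap in the dual objective by the total kernel mass between different cells, and the gap in the coefficients by this mass and the inverse of the smallest eigenvalue of the kernel matrix. Their bound is large when neighboring cells contain close samples, and it does not improve inside a cell. Corollary~\ref{cor:loc} is pointwise and needs no separation. $\blacktriangleleft$

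\medskip\noindent
\textbf{Localizability and equivalent kernels.}
\citet{ZaRi09} proved that every consistent method is localizable in an asymptotic and averaged sense, without a quantitative radius. For least squares and regular designs, local behavior is described by equivalent kernels, see \citet{Si84} and, for the Gaussian kernel, \citet{SoWi04}. The closest recent result that we know of is due to \citet{HoLi26}. They obtain nearly optimal uniform rates for Gaussian kernel ridge regression with shrinking width, in a fixed dimension and for a design density bounded away from zero and infinity. Theorem~\ref{thm:main} needs neither a linear estimator nor a regular design, and it is uniform in the dimension. $\blacktriangleleft$

\medskip\noindent
\textbf{Decay of inverses and of sensitivity.}
The decay lengths in \citep{DeMoSm84,ReTa19,ShAnZa22} grow polynomially with a condition number. \citet{HaNaWa10} prove exponential decay of Lagrange functions for certain kernels of finite smoothness and quasi-uniform points. Our maximum principle gives a statement of this kind for arbitrary points. If $K$ is the matrix of $k_\gamma$ on $x_1,\dots,x_n$ and $s>0$, then
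\[
\bigl|\bigl((K+sI)^{-1}\bigr)_{ij}\bigr|\le35\sqrt n\,s^{-2}\exp\bigl(-\tfrac19(|x_i-x_j|/\gamma)^{2/3}\bigr),\qquad x_i\ne x_j .
\]
Indeed, let $c$ be the $j$-th column of the inverse and $u=\sum_lc_l\Phi(x_l)$. Then $\|c\|_1\le\sqrt n/s$ and $u(x_l)=-sc_l$ for $l\ne j$, so Theorem~\ref{thm:max} applies at $x_i$ with $R=|x_i-x_j|$. The conditioning affects only the prefactor. $\blacktriangleleft$

\medskip\noindent
\textbf{Classification rates.}
Up to arbitrarily small losses in the exponent, the rate for global SVMs in \citep[(8.18)]{StCh08}, which does not use LC or \textbf{(G)}, corresponds to \eqref{eq:nu} without the term $-1/\xi$. Theorem~\ref{thm:rate} is thus always faster. If $\beta\ge(q+1)\max\{1,\zeta\}$, then $\xi=\beta$ and
\[
\nu=\frac{\beta(q+1)}{\beta(q+2)+(d-1)(q+1)} .
\]
This is the best exponent that \citet{BlSt19} obtain for localized SVMs. The condition holds, for example, if $|2\eta-1|$ is comparable to $\Delta^\zeta$ for some $\zeta\ge1$ and $P_X(\Delta<t)\le ct^\alpha$, because then $\beta=\alpha+\zeta$ and $q=\alpha/\zeta$. For $\alpha=\zeta=1$, the global rate improves from $n^{-2/(d+3)}$ to $n^{-2/(d+2)}$. In these cases the faster rate needs neither a partition nor different widths. For other parameters the localized rates can be faster than ours, and we do not claim that \eqref{eq:nu} is optimal. By Corollary~\ref{cor:loc}, any real gain in hinge risk from localization with overlap must come from varying the parameters between cells. $\blacktriangleleft$

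\section{Proofs}\label{sec:proofs}

We first derive the results of the previous section from the maximum principle, Theorem~\ref{thm:max}, and from the lemmata in the appendices. The maximum principle is proved in Section~\ref{sec:max}.

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All terms in \eqref{eq:svm} are continuous convex functions on $H$. The optimality condition therefore gives
\[
f_{D,\lambda}=-\frac1{2\lambda n}\sum_ig_i\Phi(x_i),\qquad g_i\in\partial L(y_i,f_{D,\lambda}(x_i)).
\]
Comparison with $f=0$ shows that $\frac1n\sum_iL(y_i,f_{D,\lambda}(x_i))\le1$, so \textbf{(L)} yields $\frac1n\sum_i|g_i|\le2$. The same holds for $D'$, with subgradients $g_i'$. Pair the samples of $D$ and $D'$ in $B_R(x)$, and merge the two terms of each pair. Then $u:=f_{D,\lambda}-f_{D',\lambda}$ has an expansion $\sum_ic_i\Phi(x_i)$ with $\|c\|_1\le2/\lambda$. For $x_i\in B_R(x)$, monotonicity of the subdifferential gives
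\[
c_iu(x_i)=-\frac1{2\lambda n}(g_i-g_i')\bigl(f_{D,\lambda}(x_i)-f_{D',\lambda}(x_i)\bigr)\le0 .
\]
Theorem~\ref{thm:max} now gives the first assertion. The second is the case $Q=\delta_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By scaling and by placing all points on a line, we may assume that $\gamma=1$ and $d=1$. Define
\[
p:=\lfloor\tfrac1{26}\log(1/\lambda)\rfloor\ge1,\qquad a^2:=\frac1{8p},\qquad w:=e^{-a^2},\qquad m:=8p^2-1,\qquad N:=2m,
\]
and let $x:=0$ and $x_j:=ja$ for $j=1,\dots,N$. In the notation of Lemma~\ref{lem:interp}, let $D:=D(y)$ for $y=(1,\dots,1)$, and let $D':=D(y')$, where $y'$ arises from $y$ by changing the $m$-th sign. These datasets differ in one label at $x_m$. Since $p\ge\frac1{52}\log(1/\lambda)$, we have
\[
x_m\ge\frac{7p^2}{\sqrt{8p}}\ge2p^{3/2}\ge\tfrac1{200}\log^{3/2}(1/\lambda).
\]
By Lemma~\ref{lem:grid}~i) and $N\le16p^2$, every sign vector $v$ satisfies $\|K^{-1}v\|_\infty\le\sqrt Ne^{2\pi^2p}\le4p\,e^{20p}$. Hence $6N\lambda\|K^{-1}v\|_\infty\le384p^3e^{-6p}\le1$, and by Lemma~\ref{lem:interp} both SVMs are interpolants. With the Lagrange functions $u_j$ of Lemma~\ref{lem:grid}, this means
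\[
f_{D,\lambda,1}=\sum_{j=1}^Nu_j,\qquad f_{D',\lambda,1}=f_{D,\lambda,1}-2u_m .
\]
Lemma~\ref{lem:grid}~iii) gives $f_{D,\lambda,1}(0)=1-\prod_{i=1}^m(1-w^{2i-1})(1+w^{2i})$. Each of the $m$ factors lies in $(0,1)$, and the first is at most $2a^2\le1/4$. Thus $3/4\le f_{D,\lambda,1}(0)\le1$. Since $m$ is odd, Lemma~\ref{lem:grid}~ii) gives
\[
u_m(0)=w^m\prod_{i=1}^m\frac{1-w^{2(m+i)}}{1-w^{2i}} .
\]
All factors of the product are at least $1$. For $i\le p$ they are at least $3$, because $1-w^{2i}\le2a^2p=1/4$ and $w^{2m}\le e^{-7/4}<1/4$. Moreover, $w^m\ge e^{-p}$. Hence $u_m(0)\ge(3/e)^p\ge1$, and so $f_{D',\lambda,1}(0)\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Fix $D$, and let $\mathcal G$ be the set of the at most $|\Theta|^m$ functions obtained by choosing one of the clipped local SVMs on each cell. The function $f_{\rm TV}$ minimizes the empirical risk on $\tilde D$ over $\mathcal G$. By Lemma~\ref{lem:var}~i) and Lemma~\ref{lem:bernstein} with $T=X$, we obtain with probability at least $1-e^{-\tau}$ that
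\[
\Ex_X(f_{\rm TV})\le3\min_{g\in\mathcal G}\Ex_X(g)+16\bigl((V\delta)^{\frac{q+1}{q+2}}+\delta\bigr),\qquad\delta:=\frac{\log(2|\mathcal G|)+\tau}{n}.
\]
Corollary~\ref{cor:loc}~ii) yields $\min_g\Ex_X(g)\le\sum_j\min_\Theta\Ex_{A_j}(\widehat f_{D,\lambda,\gamma})+1/n$. This proves the assertion for $\delta\le1$. For $\delta>1$ it is trivial, since $\Ex_X\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $f_T:=f_{D_T,\lambda,\gamma}$. Almost surely all inputs lie in $X$, and then Theorem~\ref{thm:main} shows that $|f_{D,\lambda,\gamma}-f_T|\le1/n$ on $A$. Hence
\[
\Ex_A(\widehat f_{D,\lambda,\gamma})\le\Ex_T(\widehat f_T)+1/n .
\]
Comparison with $f=0$ gives $\|f_T\|_{H_\gamma}\le n^{\sigma/2}$. Let $\mathcal G$ be the set from Lemma~\ref{lem:cover}, and choose $g\in\mathcal G$ with $|\widehat f_T-g|\le1/n$ on $T$. Let $\Ex_{T,D}$ be the empirical excess risk defined in Lemma~\ref{lem:bernstein}. Clipping does not increase the hinge loss, so the definition of $f_T$ yields
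\[
\Ex_{T,D}(g)\le\Ex_{T,D}(\widehat f_T)+1/n\le\lambda\|f_0\|_{H_\gamma}^2+\Ex_{T,D}(f_0)+1/n .
\]
We apply Lemma~\ref{lem:bernstein} to $\mathcal G\cup\{f_0\}$ and use it on both sides. With probability at least $1-e^{-\tau}$ we get
\[
\tfrac12\Ex_T(g)\le\lambda\|f_0\|_{H_\gamma}^2+\tfrac32\Ex_T(f_0)+C\bigl((V\delta_T)^{\frac1{2-\theta}}+\delta_T\bigr)+1/n .
\]
Since $\Ex_T(\widehat f_T)\le\Ex_T(g)+1/n$ and $1/n\le\delta_T$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Here $C$ denotes constants independent of $n$, $\gamma$, and $\tau$. Let $\rho:=\rho(\lambda,\gamma,1/n)$ and
\[
\varepsilon:=n^{-\nu},\qquad s_0:=\varepsilon^{1/\xi},\qquad s:=2\rho s_0/\gamma .
\]
Since $\xi\ge\beta$, we have $\gamma\le s_0$. Thus $s\ge2\rho$ and $s_0\le s\le Cs_0\log^{3/2}n$. The definition of $\nu$ gives
\begin{equation}\label{eq:balance}
\gamma^{-d}n^{-1}\le2^d\,\varepsilon^{\frac{q+2}{q+1}}s_0^{-1}\le2^d\varepsilon,
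\end{equation}
where the last step uses $\xi\ge q+1$. Hence the function $f_0$ of Lemma~\ref{lem:approx} satisfies $\lambda\|f_0\|_{H_\gamma}^2+\Ex_X(f_0)\le C\varepsilon$. Covering balls of radius $t$ by balls of radius $\gamma$, we also obtain from \textbf{(G)} that
\begin{equation}\label{eq:count}
N(\{\Delta\le t\},\gamma)\le C\,t\,\gamma^{-d},\qquad t\ge\gamma .
\end{equation}
We split $X$ into $S_0:=\{\Delta\le s\}$ and the shells $S_j:=\{2^{j-1}s<\Delta\le2^js\}$ for those $j\ge1$ with $2^{j-1}s<2$. There are $J\le C\log n$ such sets in total. Put
\[
T_0:=\{\Delta\le2s\},\qquad T_j:=\{2^{j-2}s\le\Delta\le2^{j+1}s\}.
\]
Since $\Delta$ is $1$-Lipschitz and $\rho\le s/2$, the set $T_j$ contains $X\cap S_j^\rho$. We apply Theorem~\ref{thm:oracle} to all pairs $(S_j,T_j)$, with $\tau+\log J$ in place of $\tau$. All these bounds hold simultaneously with probability at least $1-e^{-\tau}$. By \eqref{eq:balance} and \eqref{eq:count},
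\[
\delta_{T_j}\le C\tau\,\frac{2^js}{s_0}\,\varepsilon^{\frac{q+2}{q+1}}\log^{d+1}n,\qquad j\ge0 .
\]
On $T_0$ we use Lemma~\ref{lem:var}~i), for which $1/(2-\theta)=(q+1)/(q+2)$. This gives
\[
\Ex_{S_0}(\widehat f_{D,\lambda,\gamma})\le C\tau\varepsilon\log^{d+5/2}n .
\]
For $j\ge1$ put $\zeta':=\xi/(q+1)\ge\max\{1,\zeta\}$. Since $2^{j-2}s<1$, Lemma~\ref{lem:var}~ii) shows that $T_j$ satisfies \eqref{eq:var} with $\theta=1$ and $V_j:=\max\{1,2c_{\rm LC}\}(2^{j-2}s)^{-\zeta'}\ge1$. Using $(2^js)^{1-\zeta'}\le s_0^{1-\zeta'}$ and $s_0^{\zeta'}=\varepsilon^{1/(q+1)}$, we find
\[
\delta_{T_j}\le V_j\delta_{T_j}\le C\tau\,s_0^{-\zeta'}\varepsilon^{\frac{q+2}{q+1}}\log^{d+1}n=C\tau\varepsilon\log^{d+1}n .
\]
Hence $\Ex_{S_j}(\widehat f_{D,\lambda,\gamma})\le C\tau\varepsilon\log^{d+1}n$. Summing over $j$ completes the proof.
\end{proof}

\subsection{A Maximum Principle for Kernel Expansions}\label{sec:max}

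We begin with the weighted energy inequality. Representing a quadratic form through Gaussian wave packets in order to exhibit its positivity goes back to the proof of the sharp G{\aa}rding inequality by \citet{CoFe78}. For a Gaussian kernel and a Gaussian weight we can write down an exact representation, and this makes the remainder exponentially small.

\begin{lemma}[Weighted energy]\label{lem:energy}
Let \textbf{(H)} be satisfied, let $u=\sum_ic_i\Phi(x_i)$ be a finite expansion with real coefficients, and let $e\in\R^d$ be a unit vector. Then, for all $\ell,\gamma>0$,
\[
u(0)^2\le3\sum_ic_iu(x_i)\,e^{-\langle x_i,e\rangle^2/\ell^2}+64\bigl(e^{-\ell/(3\gamma)}+Q((\gamma,\infty))\bigr)\|c\|_1^2 .
\]
\end{lemma}

\begin{proof}
Denote the weighted sum by $I$. We first treat $k=k_\gamma$ and put $z:=\ell/\gamma$. Since $|u|\le\|c\|_1$, we have $u(0)^2-3I\le4\|c\|_1^2$, which settles the case $z<2$. Let $z\ge2$.

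\emph{Step 1: a wave packet identity.} For $b\in(0,1]$ define
\[
a:=b-\frac{b^2}2,\qquad\kappa:=1-\frac b4,\qquad\vartheta:=\frac{2b}{2+b}.
\]
For $(y,\omega)\in\R^2$ and $s\in\R$ let
\[
\phi_{y,\omega}(s):=e^{-(s-y)^2+\mathrm i\omega s},\qquad
d\mu(y,\omega):=\frac{\sqrt{2+b}}{\pi\sqrt2}\,e^{-ay^2-\omega^2/2}\,dy\,d\omega .
\]
We claim that, for all $s,t\in\R$,
\begin{equation}\label{eq:packet}
e^{-\vartheta t^2}e^{-\kappa(s-t)^2}=\int e^{-\mathrm iby\omega}\,\phi_{y,\omega}(s)\,\overline{\phi_{y,\omega}(t)}\,d\mu(y,\omega).
\end{equation}
The integral over $\omega$ equals $\sqrt{2\pi}\,e^{-(s-t-by)^2/2}$. The total exponent is then
\[
-(2+b)y^2+\bigl((2+b)s+(2-b)t\bigr)y-s^2-t^2-\tfrac12(s-t)^2 .
\]
Integration over $y$ gives the factor $\sqrt{\pi/(2+b)}$ and the exponent
\[
\frac{((2+b)s+(2-b)t)^2}{4(2+b)}-s^2-t^2-\tfrac12(s-t)^2=-\kappa(s-t)^2-\vartheta t^2 .
\]
This proves \eqref{eq:packet}. The ratio $\vartheta/\kappa=8b/(8+2b-b^2)$ is continuous in $b$ and lies between $8b/9$ and $b$. We can therefore fix $b\in(0,1]$ with $\vartheta/\kappa=z^{-2}$, and then $z^{-2}\le b\le\frac98z^{-2}$.

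\emph{Step 2: representation of the energy.} For $x\in\R^d$, let $s(x):=\langle x,e\rangle/(\gamma\sqrt\kappa)$, and let $x^\perp$ be the component of $x$ orthogonal to $e$. Then
\[
k_\gamma(x,x')=e^{-\kappa(s(x)-s(x'))^2}\langle\Psi(x),\Psi(x')\rangle,\qquad\vartheta s(x)^2=\langle x,e\rangle^2/\ell^2,
\]
where $\Psi(x):=k_\gamma(\cdot,x^\perp)$ is a unit vector in the complexification of $H_\gamma$. We take the inner product to be linear in its first argument. Define
\[
U(y,\omega):=\sum_ic_i\,\phi_{y,\omega}(s(x_i))\,\Psi(x_i),
\]
so that $\|U(y,\omega)\|\le\|c\|_1$. By \eqref{eq:packet},
\begin{equation}\label{eq:repr}
e^{-\langle x,e\rangle^2/\ell^2}u(x)=\int e^{-\mathrm iby\omega}\bigl\langle U(y,\omega),\,\phi_{y,\omega}(s(x))\Psi(x)\bigr\rangle\,d\mu .
\end{equation}
Setting $x=x_j$, multiplying by $c_j$, summing over $j$, and taking real parts gives
\[
I=\int\cos(by\omega)\,\|U\|^2\,d\mu .
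\]
Setting $x=0$ in \eqref{eq:repr} and applying the Cauchy--Schwarz inequality gives
\[
u(0)^2\le\int e^{-2y^2}d\mu\int\|U\|^2d\mu=\sqrt{\frac{2+b}{2+a}}\int\|U\|^2d\mu\le\frac32\int\|U\|^2d\mu .
\]

\emph{Step 3: the oscillating region has small measure.} Let $E:=\{b|y\omega|>1\}$. Since $\cos1>1/2$, we have $1\le2\cos(by\omega)+3\cdot\mathbf 1_E$ everywhere. Therefore
\[
u(0)^2\le3I+\tfrac92\,\mu(E)\,\|c\|_1^2 .
\]
On $E$ we use $a\ge b/2$ and $by^2+\omega^2\ge2\sqrt b\,|y\omega|>2/\sqrt b$ to obtain
\[
ay^2+\frac{\omega^2}2\ge\frac{by^2+\omega^2}4+\frac1{2\sqrt b}.
\]
Consequently,
\[
\mu(E)\le\frac{\sqrt3}{\pi\sqrt2}\cdot\frac{4\pi}{\sqrt b}\,e^{-1/(2\sqrt b)}\le5z\,e^{-\sqrt2z/3}\le14\,e^{-z/3},
\]
because $z\,e^{-(\sqrt2-1)z/3}\le2.7$ for all $z>0$. This proves the lemma for $k=k_\gamma$.

\emph{Step 4: mixtures.} In general $u=\int u_t\,dQ(t)$, where $u_t:=\sum_ic_ik_t(\cdot,x_i)$. We apply the Gaussian case to each $u_t$ with the same $\ell$ and integrate with respect to $Q$. The weighted sum is linear in $u_t$, Jensen's inequality gives $u(0)^2\le\int u_t(0)^2dQ(t)$, and $\int e^{-\ell/(3t)}dQ(t)\le e^{-\ell/(3\gamma)}+Q((\gamma,\infty))$.
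\end{proof}

The weight in Lemma~\ref{lem:energy} is small only far from a hyperplane. The next proof passes from this slab to a ball without a loss in $d$ or in the number of points.

\begin{theorem}[Approximate maximum principle]\label{thm:max}
Let \textbf{(H)} be satisfied, and let $u=\sum_ic_i\Phi(x_i)$ be a finite expansion such that $c_iu(x_i)\le0$ for all $i$ with $x_i\in B_R(x)$. Then, for all $\gamma>0$,
\[
|u(x)|\le35\,\|c\|_1\Bigl(\exp\bigl(-\tfrac19(R/\gamma)^{2/3}\bigr)+Q((\gamma,\infty))^{1/6}\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $x=0$ and $\|c\|_1=1$. Put
\[
\ell:=2\gamma^{1/3}R^{2/3},\qquad\delta:=e^{-\ell/(3\gamma)}+Q((\gamma,\infty)).
\]
Both $\delta^{1/6}$ and $e^{-R^2/(2\ell^2)}$ are bounded by the bracket in the assertion. Since $|u|\le1$, we may assume that $\delta\le1$. Let $\mathcal I:=\{i:|x_i|<R\}$ and
\[
g:=\sum_{i\notin\mathcal I}c_i\Phi(x_i),\qquad m_0:=\sum_{i\notin\mathcal I}|c_i| .
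\]

\emph{Step 1: $u$ is a nonexpansive function of $g$.} For $h\in H$ define the proximal map
\[
S(h):=\argmin_{f\in H}\ \tfrac12\|f-h\|_H^2+\sum_{i\in\mathcal I}|c_i|\,|f(x_i)| .
\]
By the optimality condition, $v=S(h)$ holds if and only if
\[
v=h+\sum_{i\in\mathcal I}b_i\Phi(x_i)\quad\text{with}\quad|b_i|\le|c_i|\quad\text{and}\quad b_iv(x_i)=-|c_i|\,|v(x_i)| .
\]
Thus $S(0)=0$, and the hypothesis on $u$ says that $S(g)=u$. If $v'=S(h')$ has the coefficients $b_i'$, then
\begin{equation}\label{eq:mono}
(b_i-b_i')\bigl(v(x_i)-v'(x_i)\bigr)\le0,\qquad i\in\mathcal I .
\end{equation}
Hence $\|v-v'\|_H^2\le\langle h-h',v-v'\rangle_H$, so $S$ is $1$-Lipschitz. If $m_0=0$, then $u=S(0)=0$, so let $m_0>0$.

\emph{Step 2: sparsification.} Let $N:=\lceil\delta^{-1/3}\rceil\le2\delta^{-1/3}$. Draw $N$ independent indices $i\notin\mathcal I$ with probabilities $|c_i|/m_0$. Each of the vectors $m_0\sign(c_i)\Phi(x_i)$ has mean $g$ and norm at most $1$, so their average has mean squared distance at most $1/N$ from $g$. Hence there are points $z_1,\dots,z_N$ with $|z_l|\ge R$ and numbers $\alpha_l$ with $|\alpha_l|=m_0/N$ such that the partial sums $g_l:=\sum_{j\le l}\alpha_j\Phi(z_j)$ satisfy $\|g-g_N\|_H\le N^{-1/2}$. By Step~1,
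\[
|u(0)-S(g_N)(0)|\le N^{-1/2}.
\]

\emph{Step 3: one point at a time.} Let $w_l:=S(g_l)-S(g_{l-1})$, where $g_0:=0$. By Step~1, $\|w_l\|_H\le1/N$, and $w_l$ is the sum of $\alpha_l\Phi(z_l)$ and an expansion over $\mathcal I$. The absolute values of all its coefficients sum to at most $m_0/N+2(1-m_0)\le2$. We apply Lemma~\ref{lem:energy} to $w_l$ with $e:=z_l/|z_l|$. By \eqref{eq:mono}, the indices in $\mathcal I$ contribute nonpositive terms to the weighted sum. The point $z_l$ contributes at most $N^{-2}e^{-R^2/\ell^2}$. Therefore
\[
|w_l(0)|\le\frac2N\,e^{-R^2/(2\ell^2)}+16\sqrt\delta .
\]
Since $S(g_N)=\sum_{l=1}^Nw_l$, we conclude that
\[
|u(0)|\le N^{-1/2}+2e^{-R^2/(2\ell^2)}+16N\sqrt\delta\le33\,\delta^{1/6}+2e^{-R^2/(2\ell^2)} . \qedhere
\]
\end{proof}

\appendix
\section*{Appendix A.}

This appendix contains two standard consequences of the margin conditions, compare \citet[Theorems~8.18 and 8.24]{StCh08} and \citet{BlSt19}. We include short proofs of the versions used above.

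\begin{lemma}[Variance bounds]\label{lem:var}
Let $T\subset X$ be measurable.
\begin{itemize}
\item[i)] If $P$ has NE $q\in[0,\infty)$, then \eqref{eq:var} holds with $\theta=q/(q+1)$ and $V=2+4c_{\rm NE}^q$.
\item[ii)] If $P$ has LC $\zeta$ and $\Delta\ge s>0$ on $T$, then \eqref{eq:var} holds with $\theta=1$ and $V=2c_{\rm LC}s^{-\zeta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|f-f^*|\le2$, we have for all $t>0$ that
\[
\int_T|f-f^*|^2dP_X\le\frac2t\,\Ex_T(f)+4P_X\bigl(T\cap\{|2\eta-1|<t\}\bigr).
\]
For i), take $t=\Ex_T(f)^{1/(q+1)}$, or let $t\to0$ if $\Ex_T(f)=0$. For ii), take $t=s^\zeta/c_{\rm LC}$.
\end{proof}

\begin{lemma}[Approximation error]\label{lem:approx}
Let $P$ have MNE $\beta\in(0,\infty)$, and let \textbf{(G)} be satisfied. For every $\gamma>0$ there is an $f_0\in H_\gamma$ with $\|f_0\|_\infty\le1$, $\|f_0\|_{H_\gamma}^2\le C\gamma^{-d}$, and $\Ex_X(f_0)\le C\gamma^\beta$, where $C$ depends only on $d$, $\beta$, and $c_{\rm MNE}$.
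\end{lemma}

\begin{proof}
Let $h:=\mathbf 1_{B_2(0)}\sign\bigl(d(\cdot,X_{-1})-d(\cdot,X_1)\bigr)$, let $Z$ be a centered Gaussian vector with covariance $\frac14\gamma^2I$, and put $f_0(x):=\E\,h(x+Z)$. Clearly $\|f_0\|_\infty\le1$. The map $x\mapsto(2/(\sqrt\pi\gamma))^{d/2}e^{-2|x-\cdot|^2/\gamma^2}\in L_2(\R^d)$ is a feature map of $k_\gamma$, and $f_0(x)$ is its inner product with $(\pi\gamma^2)^{-d/4}h$. Hence $\|f_0\|_{H_\gamma}^2\le(\pi\gamma^2)^{-d/2}\|h\|_{L_2}^2$. For $x\in X_{\pm1}$ we have $h=\pm1$ on $B_{\Delta(x)/2}(x)$, and so $|f_0(x)-f^*(x)|\le2\Pr(2|Z|\ge\Delta(x))$. Fubini's theorem gives
\[
\Ex_X(f_0)\le2\,\E\int_{\{\Delta\le2|Z|\}}|2\eta-1|\,dP_X\le2\,\E\,(2c_{\rm MNE}|Z|)^\beta\le C\gamma^\beta . \qedhere
\]
\end{proof}

\section*{Appendix B.}

The first two lemmata are standard tools for oracle inequalities. The last two are used for the lower bound.

\begin{lemma}\label{lem:bernstein}
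Let $T$ satisfy \eqref{eq:var}, and let $\mathcal G$ be a finite set of measurable functions with values in $[-1,1]$. Define
\[
\Ex_{T,D}(f):=\frac1n\sum_{x_i\in T}\bigl(L(y_i,f(x_i))-L(y_i,f^*(x_i))\bigr),\qquad\delta:=\frac{\log(2|\mathcal G|)+\tau}{n}.
\]
With probability at least $1-e^{-\tau}$, all $f\in\mathcal G$ satisfy
\[
|\Ex_{T,D}(f)-\Ex_T(f)|\le\tfrac12\Ex_T(f)+4\bigl((V\delta)^{\frac1{2-\theta}}+\delta\bigr).
\]
\end{lemma}

\begin{proof}
The summands are bounded by $2$ in absolute value and have second moment at most $V\Ex_T(f)^\theta$. By Bernstein's inequality and a union bound, the deviations are at most $(2\delta V\Ex_T(f)^\theta)^{1/2}+3\delta$. The first term is at most $\frac12\max\{\Ex_T(f),(8V\delta)^{1/(2-\theta)}\}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $T\subset\R^d$ be bounded, $n\ge3$, and $\sigma\ge1$. There is a set $\mathcal G$ of measurable functions with values in $[-1,1]$ and $\log|\mathcal G|\le C_{d,\sigma}N(T,\gamma)\log^{d+1}n$ with the following property. For every $f\in H_\gamma$ with $\|f\|_{H_\gamma}\le n^{\sigma/2}$, some $g\in\mathcal G$ satisfies $|\widehat f-g|\le1/n$ on $T$.
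\end{lemma}

\begin{proof}
Differentiating the reproducing property shows that the $M$-th derivative of $f$ along a unit vector is at most $\|f\|_{H_\gamma}\gamma^{-M}\sqrt{(2M)!/M!}$ in absolute value. On a closed ball of radius $\gamma$, the Taylor polynomial of degree less than $M$ at the center therefore approximates $f$ within $n^{\sigma/2}2^M/\sqrt{M!}$. This is at most $1/(2n)$ for some $M\le C_\sigma\log n$. With respect to the supremum norm on the ball, these polynomials lie in a ball of radius $n^{\sigma/2}+1$ in a space of dimension at most $M^d$. They thus have a $1/(2n)$-net of size at most $(1+4n(n^{\sigma/2}+1))^{M^d}$. Cover $T$ by $N(T,\gamma)$ balls, make the pieces disjoint, choose one element of the net on each piece, and clip.
\end{proof}

\begin{lemma}[SVMs that interpolate]\label{lem:interp}
Let $x_1,\dots,x_N$ have an invertible kernel matrix $K$, and let $y\in\{-1,1\}^N$. Let $D(y)$ be the dataset of size $n=3N$ that contains, for each $j$, the sample $(x_j,y_j)$ twice and the sample $(x_j,-y_j)$ once. If $6N\lambda\|K^{-1}y\|_\infty\le1$, then the hinge loss SVM is $f_{D(y),\lambda}=\sum_j(K^{-1}y)_j\Phi(x_j)$.
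\end{lemma}

\begin{proof}
This function takes the value $y_j$ at $x_j$. The subdifferential of $t\mapsto2L(y_j,t)+L(-y_j,t)$ at $t=y_j$ is $[-1,1]$. The optimality condition for \eqref{eq:svm} therefore holds if $2\lambda|(K^{-1}y)_j|\le1/(3N)$ for all $j$.
\end{proof}

The last lemma uses the fact that interpolation by equispaced Gaussians is polynomial interpolation in $e^{2ax}$, see \citet{PlDr05}.

\begin{lemma}[Gaussian interpolation on a grid]\label{lem:grid}
Let $a\in(0,1]$, $w:=e^{-a^2}$, and $x_j:=ja$ for $j=1,\dots,N$. Let $K$ be the matrix of $k_1$ on these points, and let $u_j\in\operatorname{span}\{k_1(\cdot,x_i):1\le i\le N\}$ be defined by $u_j(x_i)=\delta_{ij}$. Then:
\begin{itemize}
\item[i)] All eigenvalues of $K$ are at least $e^{-\pi^2/(4a^2)}$.
\item[ii)] $u_j(0)=(-1)^{j-1}w^j\binom Nj_{w^2}$, where $\binom Nj_t:=\prod_{i=1}^j\frac{1-t^{N-j+i}}{1-t^i}$.
\item[iii)] $\sum_{j=1}^Nu_j(0)=1-\prod_{j=1}^N(1+(-w)^j)$.
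\end{itemize}
\end{lemma}

\begin{proof}
i) The matrix $K$ is Toeplitz. By Poisson summation, its symbol on $[-\pi,\pi]$ is
\[
\sum_{j\in\mathbb Z}e^{-a^2j^2+\mathrm ijt}=\frac{\sqrt\pi}a\sum_{l\in\mathbb Z}e^{-(t+2\pi l)^2/(4a^2)}\ge e^{-\pi^2/(4a^2)}.
\]

ii) With $z:=e^{2ax}$, the span consists of the functions $e^{-x^2}z\,p(z)$, where $p$ is a polynomial of degree less than $N$. With $z_i:=w^{-2i}$ we thus have
\[
u_j(x)=e^{x_j^2-x^2}\,\frac z{z_j}\prod_{i\ne j}\frac{z-z_i}{z_j-z_i},\qquad
u_j(0)=w^{-j^2+2j}\prod_{i\ne j}\frac{1-w^{2i}}{1-w^{2(i-j)}} .
\]
For $i<j$, write $1-w^{2(i-j)}=-w^{-2(j-i)}(1-w^{2(j-i)})$. This extracts the factor $(-1)^{j-1}w^{j(j-1)}$, and the remaining product is $\binom Nj_{w^2}$.

iii) By ii), this is the case $t=-w$ of Gauss's identity
\[
\sum_{j=0}^Nt^j\binom Nj_{t^2}=\prod_{j=1}^N(1+t^j),
\]
see \citet[Chap.~3]{An76}.
\end{proof}

\end{document}
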